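\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\oT}{{\mathbb T}}
\newcommand{\oE}{{\mathbb E}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bx}{{\mathbf x}}

\begin{document}

\begin{center}
{\Large\bf Nonperturbative ghosts in nonlocal quantum field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scalar field theories whose propagator contains an entire form factor
$\exp(-h(p^2))$ are ultraviolet finite and satisfy the cutting rules
to all orders of perturbation theory. They are commonly called
ghost-free. We prove that their exact energy spectrum is not real. We
work in a spatial box of any size, in spacetime dimension at most
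four, with a polynomial $h$ and any nonconstant polynomial potential
that is bounded below. We construct a Hilbert--Schmidt transfer
operator and show that the partition function equals
$\sum_j e^{-\beta E_j}$ at every temperature, with uniquely determined
levels $E_j$. Infinitely many of these levels are nonreal, however
weak the coupling. For form factors of exponential type that come from
smooth kernels of compact support, we prove that a potential of degree
at least four violates reflection positivity beyond every prescribed
distance.
\end{abstract}

MSC classes: 81T05, 81T08, 81T10, 47B10.

\section{Introduction}

Soloviev's reconstruction theorem~\cite{S1} produces a Hilbert space
and a quantum field from Wightman functionals that can be localized
only at distances exceeding a fundamental length. Positivity and the
spectral condition are among its hypotheses. The four-dimensional
examples for which they are verified in~\cite{S1,S2,BN} are entire
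functions of a free field. Yet the main reason for studying nonlocal
fields, since the work of Efimov~\cite{E} and of Iofa and
Fainberg~\cite{IF}, has been the hope that nonlocality permits an
interaction without ultraviolet divergences. The standard candidates
are obtained by multiplying the free propagator by an entire function
$K(p^2)$ that decreases at large Euclidean momenta. Form factors of
exponential type in $p$ have the growth allowed in~\cite{S1}. The
Gaussian form factor comes from string field theory. Together with its
relatives $\exp(-h(p^2))$, it defines the ghost-free, or
infinite-derivative, models~\cite{BLM}. Our aim is to decide whether
these models have a real energy spectrum outside perturbation theory.

The existing evidence points both ways. Alebastrov and
Efimov~\cite{AE} proved perturbative unitarity for Efimov's models.
The Cutkosky rules were established to all orders for string-like
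vertices by Pius and Sen~\cite{PS}, see also~\cite{BM,CT}. On the
other hand, Eliezer and Woodard~\cite{EW} argued that nonlocal actions
have unstable nonperturbative degrees of freedom. Shapiro~\cite{Sh} and
Buoninfante, Lambiase and Mazumdar~\cite{BLM} found infinitely many
complex poles in propagators dressed with one-loop corrections. These
poles anticipate our main result, but they rest on a truncated
self-energy, used at momenta where it is not a small correction.
Exponential form factors are also known to violate reflection
positivity of the bare two-point function~\cite{ARS}. That violation
is present without interaction, when the spectrum is that of the
ordinary free field, so it does not signal new states. Recent work of
Wagner~\cite{W} derives one-loop upper bounds on the coupling and
leaves weak coupling unrestricted. We know of no earlier
nonperturbative proof that complex energies occur.

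We give such a proof in a spatial box. The first step is to define the
energy levels of a theory that has no Hamiltonian. We do this by a
trace formula for a transfer operator. The method follows Ruelle and
Mayer~\cite{R,M}, who obtained nuclear operators from analyticity;
see~\cite{HR,N} for later results on long-range interactions. Our
auxiliary indices are used in the way familiar from matrix product
operators. The new point is to handle an unbounded field with an
arbitrarily short time step, so that the trace formula holds at all
temperatures. The second step exploits this. If the levels were real,
the partition function would be analytic in a half-plane, with
controlled growth. We show that its high-temperature expansion, whose
first orders were studied in~\cite{BKR}, is incompatible with that
growth.

The results are negative and concern a finite box. They do not settle
whether some other interacting model satisfies the axioms
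of~\cite{S1} in four dimensions.

Section~2 defines the models and states Theorems~1--3. The transfer
operator is constructed in Sec.~3, and the trace formula is derived in
Sec.~4. Section~5 collects the high-temperature estimates, and Sec.~6
proves that complex levels exist. Form factors of exponential type are
treated in Sec.~7, and Sec.~8 discusses the scope of the results. Two
auxiliary lemmas are proved in Appendices A and B.

\section{Basic definitions and the main result}

Let $1\le d\le4$, $m>0$ and $L>0$. Space is the torus
$\oT=(\oR/L\oZ)^{d-1}$, and $\Gamma=(2\pi/L)\oZ^{d-1}$ is the lattice
of spatial momenta. For $\beta>0$, put
$\Lambda_\beta=(\oR/\beta\oZ)\times\oT$. Let $\phi$ be the centered
Gaussian field on $\Lambda_\beta$ with covariance $(-\Delta+m^2)^{-1}$,
and let $\oE_\beta$ denote its expectation. We regard $\phi$ also as a
periodic distribution on $\oR^d$. Given a real radial Schwartz function
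$\rho$ on $\oR^d$ with $\hat\rho(0)\ne0$, we set
$$
\chi=\rho*\phi,\qquad K(p^2)=\hat\rho(p)^2 .
$$
The field $\chi$ is smooth, and its propagator is $K(p^2)/(p^2+m^2)$.
We consider two classes of form factors.

\begin{enumerate}
\item[$(a)$] {\it Exponential form factors.}
$\hat\rho(p)=\exp(-h(p^2)/2)$, where $h$ is a real polynomial of degree
$r\ge1$ with positive leading coefficient. The Gaussian case is $r=1$.
\item[$(b)$] {\it Form factors of exponential type.} The kernel $\rho$
has compact support.
\end{enumerate}

The potential $V$ is a nonconstant real polynomial that is bounded
below. Its degree $q\ge2$ is therefore even. The partition function is
\begin{equation}
Z(\beta)=Z_0(\beta)F(\beta),\qquad
F(\beta)=\oE_\beta\exp\Bigl(-\int_{\Lambda_\beta}V(\chi)\Bigr),
\label{Z}
\end{equation}
where
$$
Z_0(\beta)=\prod_{k\in\Gamma}\bigl(1-e^{-\beta\sqrt{k^2+m^2}}\bigr)^{-1}
=\tr e^{-\beta H_0}
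$$
and $H_0$ is the free Hamiltonian in the box. In class $(a)$, this is
the functional integral with action
$\int[\frac12\chi\,e^{h(-\Delta)}(-\Delta+m^2)\chi+V(\chi)]$. It is
normalized so that the model without interaction has the usual free
spectrum.

\medskip
{\bf Theorem~1:} {\it Let the form factor be of class $(a)$ or $(b)$.
There is a family of complex numbers $E_j$, unique up to order, such
that for every $\beta>0$}
\begin{equation}
\sum_je^{-\beta\Re E_j}<\infty\qquad\text{\it and}\qquad
Z(\beta)=\sum_je^{-\beta E_j}.
\label{trace}
\end{equation}

We call the $E_j$ the energy levels of the model. The main result is
the following.

\medskip
{\bf Theorem~2:} {\it For every form factor of class $(a)$, every
potential $V$, and all $m,L>0$, infinitely many energy levels are
nonreal.}

\medskip
One might hope that the model agrees with a unitary one up to terms
that decrease faster than any exponential, as its bare propagator
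does. This is also excluded.

\medskip
{\it Corollary: In class $(a)$, there is no self-adjoint operator $H$
such that $e^{-\beta_0H}$ is of trace class for some $\beta_0>0$ and
$Z(\beta)-\tr e^{-\beta H}=O(e^{-N\beta})$ as $\beta\to\infty$, for
every $N$.

Proof:} For $\Re z$ sufficiently negative, \eqref{trace} gives
\begin{equation}
\int_{\beta_0}^\infty e^{z\beta}Z(\beta)\,d\beta
=\sum_j\frac{e^{\beta_0(z-E_j)}}{E_j-z}.
\label{laplace}
\end{equation}
The right-hand side is meromorphic in the plane. Its poles are the
$E_j$, and each residue is minus the multiplicity. The same formula
holds for $\tr e^{-\beta H}$, with the eigenvalues of $H$ in place of
the $E_j$. By assumption, the two meromorphic functions differ by an
entire function. Hence all $E_j$ are real, contrary to Theorem~2.

\medskip
{\it Remark~1:} Theorem~2 covers $V=\lambda\chi^4$ in $d=4$ for every
$\lambda>0$. It also covers every choice of lower-order counterterms
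in $V$, including Wick ordering. Mass and field strength counterterms
for $\phi$ only change $m$ and the constant term of $h$, provided that
the quadratic action remains positive.

\medskip
In a theory with a fundamental length, vectors at imaginary times are
defined only when these times exceed a multiple of that length. The
natural Euclidean positivity condition is therefore imposed at a
distance from the reflection planes. Let $\mu_\beta$ be the probability
measure with density $F(\beta)^{-1}\exp(-\int V(\chi))$ relative to the
free measure, and let $\theta$ be the reflection $t\to-t$. We call
$\mu_\beta$ {\it reflection positive at distance $\ell$} if
\begin{equation}
\int\overline{X(\theta\phi)}\,X(\phi)\,d\mu_\beta\ge0
\label{RP}
\end{equation}
for every polynomial $X$ in variables $\phi(g)$ with $g$ smooth and
supported in $\ell<t<\beta/2-\ell$. The free measure has this property
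for every $\ell\ge0$. In class $(b)$ the interaction has finite range,
so one might expect \eqref{RP} to hold once $\ell$ exceeds this range.

\medskip
{\bf Theorem~3:} {\it Let the form factor be of class $(b)$, let
$q\ge4$, and let $\ell>0$ be arbitrary. For all sufficiently large
$\beta$ outside a countable set, $\mu_\beta$ is not reflection positive
at distance $\ell$.}

\medskip
Adding a constant to $V$ shifts all levels by a real number and leaves
$\mu_\beta$ unchanged. From now on we assume that $\min V=0$. The
letters $C$ and $c$ denote positive constants that may depend on the
model and may change from line to line.

\section{The transfer operator}

{\bf Theorem~4:} {\it Let the form factor be of class $(a)$ or $(b)$.
For every $\tau>0$, there is a Hilbert--Schmidt operator $T$ such that
$\tr T^N=Z(N\tau)$ for all integers $N\ge2$.}

\medskip
Fix $\tau$; constants in this section may depend on it. Let
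$\Pi=[0,\tau]\times\oT$. Denote by $\phi_i$ and $\chi_i$ the
restrictions of $\phi$ and $\chi$ to $i\tau\le t\le(i+1)\tau$,
translated to $\Pi$. Let $\rho_\oT$ be the periodization of $\rho$ in
the spatial variables. We use the index $\nu=(n,j)$, where $n\in\oZ$
and $j\ge1$, and put $w_\nu=2+|n|+j$. Note that
$\sum_\nu w_\nu^{-3}<\infty$.

\medskip
{\bf Lemma~1:} {\it There are real continuous functions $e_j$ and
$g_\nu$ on $\Pi$ such that $|e_j|\le1$,
$$
\rho_\oT(n\tau+t-t',\bx-\bx')=\sum_{j\ge1}e_j(t,\bx)\,g_{(n,j)}(t',\bx'),
$$
and $\sup|g_\nu|\le C_A\,w_\nu^{-A(|n|+1)}$ for every $A>0$.}

\medskip
The proof is given in Appendix~A. With
$y_\nu(\phi_i)=\int_\Pi g_\nu\phi_i$, we obtain
\begin{equation}
\chi_i=\sum_{\nu=(n,j)}y_\nu(\phi_{i-n})\,e_j .
\label{chi}
\end{equation}
For $\beta\ge\tau$, the variable $y_\nu(\phi_i)$ is centered Gaussian,
with standard deviation at most $m^{-1}\|g_\nu\|_{L^2}$.

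We also need the Feynman--Kac formula for the free field~\cite{HK,GJ}.
In the Schr\"odinger representation space $\mathcal F$, the operator
$e^{-\tau H_0}$ is Hilbert--Schmidt and has a positive symmetric kernel
$p_\tau(\xi,\xi')$. Let $X$ be a function of the field in $\Pi$. Denote
by $P[X]$ the operator whose kernel is $p_\tau(\xi,\xi')$ times the
conditional expectation of $X$, given the boundary values $\xi,\xi'$.
The Markov property and the Schwarz inequality give, for $N\ge2$,
\begin{gather}
\tr\bigl(P[X_0]\cdots P[X_{N-1}]\bigr)
=Z_0(N\tau)\,\oE_{N\tau}\prod_{i=0}^{N-1}X_i(\phi_i),
\label{FK1}\\
\|P[X]\|_{\rm HS}^2\le Z_0(2\tau)\,\oE_{2\tau}|X(\phi_0)|^2 .
\label{FK2}
\end{gather}

{\it Proof of Theorem~4:} We first expand the Boltzmann factor of one
slab so that the variables in \eqref{chi} separate. The functional
$\Theta(f)=\exp(-\int_\Pi V(f))$ is entire on the complex space
$C(\Pi)$. It is bounded, say by $M$, on the tube
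$\|\Im f\|_\infty\le1$. Put
$$
\lambda_\nu=w_\nu^{-4},\qquad \delta_\nu=\lambda_\nu^{|n|+1},\qquad
R_\nu=c_0w_\nu^{-3},\qquad b_\nu=R_\nu\delta_\nu,
$$
where $c_0$ is fixed by $\sum_\nu R_\nu=1$. A {\it label} is a pair
$\alpha=(l,\kappa)$ of integers with $\kappa\ge0$. We write
$|\alpha|=|l|+\kappa$. All families of labels below are assumed to have
only finitely many members different from $(0,0)$. Define
$$
u_{\nu,\alpha}(y)=\mathbf 1_{[-1/2,1/2)}\Bigl(\frac y{b_\nu}-l\Bigr)
\Bigl(\frac{y-lb_\nu}{R_\nu}\Bigr)^{\kappa}.
$$
On the support of this function, $|u_{\nu,\alpha}|\le\delta_\nu^\kappa$
and $|l|\le2|y|/b_\nu$. Therefore
\begin{equation}
|u_{\nu,\alpha}(y)|\le\delta_\nu^{|\alpha|}e^{B_\nu|y|},\qquad
B_\nu=2b_\nu^{-1}\log(1/\delta_\nu).
\label{u}
\end{equation}
By Lemma~1, $\sum_\nu B_\nu\|g_\nu\|_{L^2}<\infty$. H\"older's
inequality then shows that
$$
Q(\phi_i)=\sum_\nu B_\nu|y_\nu(\phi_i)|
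$$
has finite exponential moments of all orders. In particular, almost
surely $|y_\nu(\phi_i)|<b_\nu/2$ for all but finitely many $\nu$.

For a family of labels $\alpha_\nu=(l_\nu,\kappa_\nu)$, let
$\Theta[(\alpha_\nu)]$ be the coefficient of
$\prod_\nu z_\nu^{\kappa_\nu}$ in the Taylor series of
$$
\Theta\Bigl(\sum_\nu(l_\nu b_\nu+R_\nu z_\nu)e_j\Bigr).
$$
Cauchy's inequality on the unit polydisc gives
$|\Theta[(\alpha_\nu)]|\le M$. If the real numbers $y_\nu$ satisfy
$|y_\nu|<b_\nu/2$ with finitely many exceptions, then
\begin{equation}
\Theta\Bigl(\sum_\nu y_\nu e_j\Bigr)
=\sum_{(\alpha_\nu)}\Theta[(\alpha_\nu)]\prod_\nu u_{\nu,\alpha_\nu}(y_\nu).
\label{taylor}
\end{equation}
Indeed, the indicator functions select one family $(l_\nu)$. What
remains is the Taylor series at a point with $|z_\nu|\le\delta_\nu$. It
converges absolutely because $\sum\delta_\nu<\infty$. It represents
$\Theta$ when finitely many $z_\nu$ are nonzero, and hence always, by
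continuity.

Now let $\beta=N\tau$, so that $i\in\oZ/N\oZ$. We insert \eqref{chi}
and \eqref{taylor} into $F=\oE_\beta\prod_i\Theta(\chi_i)$ and denote
by $\alpha_{i,\nu}$ the label attached to $y_\nu(\phi_i)$. This gives
\begin{equation}
F(N\tau)=\sum_{(\alpha_{i,\nu})}\oE_{N\tau}\prod_i
\Bigl(\Theta[(\alpha_{i-n,\nu})_\nu]
\prod_\nu u_{\nu,\alpha_{i,\nu}}(y_\nu(\phi_i))\Bigr).
\label{sum}
\end{equation}
The sum and the expectation converge absolutely by \eqref{u}.

The label $\alpha_{i,\nu}$ is produced in slab $i$ and used in slab
$i+n$. We carry it through the slabs in between and distribute its
small weight $\delta_\nu^{|\alpha|}$ along the way. Let $I_\nu$ be the
set of the $|n|+1$ integers between $0$ and $n$, inclusive. A
{\it window} is a family of labels $W=(\alpha_\nu^k)$ with
$k\in I_\nu$. Let $\mathcal B$ be the countable set of families of
labels indexed by the pairs $(\nu,k)$ with $k,k+1\in I_\nu$. Each
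window determines two elements of $\mathcal B$,
$$
\partial_+W=(\alpha_\nu^k),\qquad \partial_-W=(\alpha_\nu^{k+1}).
$$
The formula $(W_i)_\nu^k=\alpha_{i-k,\nu}$ is a bijection between the
arrays in \eqref{sum} and the cyclic sequences of windows satisfying
$\partial_+W_i=\partial_-W_{i+1}$. This holds also when $|n|\ge N$.
Define
$$
X_W(\phi_0)=\Theta[(\alpha_\nu^n)_\nu]\prod_\nu\Bigl(
\delta_\nu^{-|\alpha_\nu^0|}\,u_{\nu,\alpha_\nu^0}(y_\nu(\phi_0))
\prod_{k\in I_\nu}\lambda_\nu^{|\alpha_\nu^k|}\Bigr).
$$
Along such a cyclic sequence, each label contributes $|n|+1$ factors
$\lambda_\nu^{|\alpha|}$, which cancel its factor
$\delta_\nu^{-|\alpha|}$. Thus $\prod_iX_{W_i}(\phi_i)$ is exactly the
integrand in \eqref{sum}.

By \eqref{u}, we have
$|X_W|\le Me^{Q}\prod_{\nu,k}\lambda_\nu^{|\alpha_\nu^k|}$. Hence
\eqref{FK2} yields
$$
\sum_W\|P[X_W]\|_{\rm HS}\le
C\prod_\nu\Bigl(\frac{1+\lambda_\nu}{(1-\lambda_\nu)^2}\Bigr)^{|n|+1}<\infty,
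$$
since $\sum_\nu(|n|+1)\lambda_\nu\le\sum_\nu w_\nu^{-3}$. The series
$$
T=\sum_W|\partial_-W\rangle\langle\partial_+W|\otimes P[X_W]
$$
therefore defines a Hilbert--Schmidt operator on
$l^2(\mathcal B)\otimes\mathcal F$. Expanding $\tr T^N$ and using
\eqref{FK1} and \eqref{sum}, we obtain $Z_0(N\tau)F(N\tau)$. Theorem~4
is proved.

\section{Proof of the trace formula}

Let $\mathcal M(\tau)$ be the family of nonzero eigenvalues of the
operator in Theorem~4, repeated according to algebraic multiplicity. By
the theorems of Weyl and Lidskii~\cite{Si}, this family is square
summable and
$$
Z(N\tau)=\sum_{\zeta\in\mathcal M(\tau)}\zeta^N,\qquad N\ge2.
$$
These power sums determine the family, because their generating
function $\sum_\zeta(\zeta z)^2/(1-\zeta z)$ is meromorphic and its
poles and residues give the $\zeta$ and their multiplicities. It
follows that $\mathcal M(\tau)$ consists of the squares of the members
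of $\mathcal M(\tau/2)$.

We can thus enumerate $\mathcal M(2^{-n})=(\zeta_{j,n})_j$ inductively
so that $\zeta_{j,n+1}^2=\zeta_{j,n}$. The rule
$\gamma_j(N2^{-n})=\zeta_{j,n}^N$ defines homomorphisms from the
additive group $\mathbb D$ of dyadic rationals to the nonzero complex
numbers. We have $|\gamma_j(\beta)|=e^{-a_j\beta}$ with real $a_j$, and
\begin{equation}
Z(\beta)=\sum_j\gamma_j(\beta),\qquad\sum_je^{-a_j\beta}<\infty
\qquad(\beta\in\mathbb D,\ \beta>0).
\label{dyadic}
\end{equation}

It remains to show that each $\gamma_j$ is continuous. The function $Z$
is continuous on $(0,\infty)$, as is seen by dominated convergence from
the representation \eqref{Frep} below. Fix $j$. There are finitely many
$i$ with $a_i\le a_j$ and $\gamma_i\ne\gamma_j$. For each of them,
choose a positive $t_i\in\mathbb D$ with
$\gamma_i(t_i)\ne\gamma_j(t_i)$. Let $S_t$ be the shift by $t$, and put
$$
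D=\prod_i\frac{S_{t_i}-\gamma_i(t_i)}{\gamma_j(t_i)-\gamma_i(t_i)}.
$$
This operator annihilates those $\gamma_i$ and fixes $\gamma_j$. It
multiplies the $\gamma_i$ with $a_i>a_j$ by uniformly bounded factors.
If $\gamma_j$ occurs $n_j$ times in \eqref{dyadic}, then
$$
\gamma_j(N)^{-1}(DZ)(\beta+N)\longrightarrow n_j\gamma_j(\beta)
\qquad(N\to\infty)
$$
uniformly for $\beta\in\mathbb D\cap[0,1]$. The functions on the left
are continuous on $[0,1]$. So $\gamma_j$ extends to a continuous
homomorphism on $\oR$, that is, $\gamma_j(\beta)=e^{-\beta E_j}$ for
some complex $E_j$. Now \eqref{dyadic} extends by continuity to all
$\beta>0$. Uniqueness follows from \eqref{laplace}, and Theorem~1 is
proved.

\section{High-temperature estimates}

In this section and the next, the form factor is of class $(a)$. We
rescale time to the unit circle and write $\langle f\rangle$ for the
mean of $f$ over $(\oR/\oZ)\times\oT$. Let $\psi_a$,
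$a=(n,k)\in\oZ\times\Gamma$, be the real Fourier basis made of products
of the functions $1$, $\sqrt2\cos$ and $\sqrt2\sin$. Then
$\langle\psi_a^2\rangle=1$ and $|\psi_a|\le4$. We have
$\chi=\sum_a\xi_a\psi_a$, where the $\xi_a$ are independent centered
Gaussian variables with variances
$$
v_a=\frac{K(\omega_n^2+k^2)}{\beta L^{d-1}(\omega_n^2+k^2+m^2)},\qquad
\omega_n=\frac{2\pi n}\beta .
$$
With $U=L^{d-1}V$, we can write
\begin{equation}
F(\beta)=\oE\,\Phi_\beta(\chi),\qquad
\Phi_\beta(f)=\exp\bigl(-\beta\langle U(f)\rangle\bigr).
\label{Frep}
\end{equation}
(This representation does not depend on the class of the form factor.)

Split $\chi=\bar\chi+\eta$, where $\bar\chi$ is the static part, made
of the modes with $n=0$. Their variances are $v_{0,k}=c_k/\beta$, where
$0<c_k\le Ce^{-ck^2}$ and $c_k$ does not depend on $\beta$. Let
$\partial_a$ be the derivative in the direction $\psi_a$. For
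$\ba=(a_1,\dots,a_j)$, put
$$
\partial_\ba^2=\partial_{a_1}^2\cdots\partial_{a_j}^2,\qquad
z_\ba(\beta)=\oE\,\partial_\ba^2\Phi_\beta(\bar\chi),\qquad
z(\beta)=\oE\,\Phi_\beta(\bar\chi).
$$
We regard $z$ as the case $j=0$, with the convention $0^0=1$. Cauchy's
inequality in $2j$ variables, each in a disc of radius $R/(8j)$, gives
\begin{equation}
|\partial_\ba^2\Phi_\beta(f)|\le(8j/R)^{2j}
\sup_{\|g\|_\infty\le R}|\Phi_\beta(f+g)| .
\label{cauchy}
\end{equation}
Let $\Sigma$ be the sector $0<|\beta|<1$, $|\arg\beta|<\pi/3$. For
$\beta\in\Sigma$, Young's inequality gives
$\Re(\beta U(x+iy))\ge-C|\beta|(1+|y|^q)$. Taking $R=|\beta|^{-1/q}$ in
\eqref{cauchy}, we obtain
\begin{equation}
|\partial_\ba^2\Phi_\beta(f)|\le C(8j)^{2j}|\beta|^{2j/q}
\qquad(\beta\in\Sigma,\ \|\Im f\|_\infty\le1),
\label{tube}
\end{equation}
where $C$ does not depend on $j$ or $\ba$.

For real $\beta$, let $\mathcal L=\frac12\sum_{a:\,n\ne0}v_a\partial_a^2$.
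Taylor's formula for $t\to\oE\,\Phi_\beta(\bar\chi+\sqrt t\,\eta)$ reads
\begin{equation}
F(\beta)=\sum_{j=0}^J\frac{\oE\,\mathcal L^j\Phi_\beta(\bar\chi)}{j!}
+\int_0^1\frac{(1-t)^J}{J!}\,
\oE\,\mathcal L^{J+1}\Phi_\beta(\bar\chi+\sqrt t\,\eta)\,dt .
\label{heat}
\end{equation}
For finitely many modes this is Gaussian integration by parts. The
general case follows from \eqref{tube} and $\sum v_a<\infty$.

\medskip
{\bf Lemma~2:} {\it The functions $z_\ba$, including $z$, extend
holomorphically to $\Sigma$, and}
$$
|z_\ba(\beta)|\le(8j)^{2j}|\beta|^{2j/q}\exp\bigl(C\log^3(2/|\beta|)\bigr).
$$

{\it Proof:} First keep finitely many static modes. Then $z_\ba$ is a
finite-dimensional integral against the densities
$(2\pi v)^{-1/2}e^{-x^2/2v}$ with $v=c_k/\beta$, and it is holomorphic
in $\Sigma$. Put $\varrho_k=c_1(1+|k|)^{-4}$, with $c_1$ so small that
$4\sum_k\varrho_k\le1$, and let $\vartheta=\arg v$. In the $k$th
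variable, replace the real axis by the segment
$e^{i\vartheta/2}[-\varrho_k,\varrho_k]$, continued by two horizontal
half-lines. The field then stays in the tube where \eqref{tube} holds.

On the segment, the Gaussian measure is positive and has mass at most
one. On the half-lines $x=\pm(e^{i\vartheta/2}\varrho_k+t)$, $t\ge0$,
we have $\Re(x^2/v)\ge(\varrho_k^2+t^2)/(2|v|)$. The total variation on
the contour is therefore at most
$$
1+\sqrt2\,\exp\bigl(-|\beta|\varrho_k^2/4c_k\bigr).
$$
The product of these factors over $k^2>C\log(2/|\beta|)$ is bounded if
$C$ is large. There are $O(\log^{3/2}(2/|\beta|))$ other factors. This
proves the estimate uniformly in the number of modes. The truncated
integrals converge for real $\beta$, and Vitali's theorem finishes the
proof.

\medskip
{\bf Lemma~3:} {\it For sufficiently small $\beta>0$, the following
estimates hold, with constants independent of $a$, $\ba$ and $j$:
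\begin{itemize}
\item[$(i)$] $z(\beta)\ge\exp(-C\log^3(1/\beta))$;
\item[$(ii)$] $z_a(\beta)\le-c\beta z(\beta)$ for every single mode
$a=(n,k)$ with $n\ne0$;
\item[$(iii)$] $|z_\ba(\beta)|\le C(8j)^{2j}\beta^{j/q}z(\beta)$.
\end{itemize}

Proof:} $(i)$ If $|\xi_{0,k}|\le\varrho_k$ for all $k$, then
$|\bar\chi|\le1$ and $\Phi_\beta(\bar\chi)\ge c$. The probability of
this event is a product over $k$. The factors with
$k^2>C\log(1/\beta)$ have a product bounded below. Each of the other
$O(\log^{3/2}(1/\beta))$ factors is at least $\beta^C$.

$(ii)$ For every mode $a$,
\begin{equation}
\partial_a^2\Phi_\beta(\bar\chi)=
\bigl(\beta^2\langle U'(\bar\chi)\psi_a\rangle^2
-\beta\langle U''(\bar\chi)\psi_a^2\rangle\bigr)\Phi_\beta(\bar\chi).
\label{second}
\end{equation}
Write $\oE^*X=z^{-1}\oE[X\Phi_\beta(\bar\chi)]$ and
$Y=\oE^*\langle U''(\bar\chi)\rangle$. If $n\ne0$, the first term in
\eqref{second} vanishes because $\bar\chi$ is static. By translation
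invariance, $\oE^*U''(\bar\chi(\bx))$ does not depend on $\bx$. Hence
$z_a=-\beta zY$, and we must show that $Y\ge c$.

This is clear for $q=2$. For $q\ge4$, let $\xi=\langle\bar\chi\rangle$
be the constant mode and let $v=v_{0,0}$ be its variance, a constant
multiple of $1/\beta$. Integrating by parts twice in $\xi$ and applying
\eqref{second} to this mode, we find
$$
\beta Y\ge v^{-1}-v^{-2}\,\oE^*\xi^2 .
$$
If $\oE^*\xi^2\le v/2$, this gives $Y\ge1/(2\beta v)$, a positive
constant. Otherwise we use $U''(x)\ge cx^2-C$ and
$\langle\bar\chi^2\rangle\ge\xi^2$ to get $Y\ge cv/2-C\ge1$.

$(iii)$ Let $x$ be real, $|g|\le R$, $R\ge1$ and $0<\epsilon<1$. Since
$|x|^q\le C(U(x)+1)$, Young's inequality gives
$$
\Re U(x+g)\ge(1-\epsilon)U(x)-C\epsilon^{1-q}R^q .
$$
Take $R=\beta^{-1/(2q)}$ and $\epsilon=\beta^{1/(2q)}$. Then
$\beta\epsilon^{1-q}R^q\le1$, so the supremum in \eqref{cauchy} at
$f=\bar\chi$ is at most $C\Phi_\beta(\bar\chi)^{1-\epsilon}$. By
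Jensen's inequality and $(i)$, its expectation is at most
$Cz^{1-\epsilon}\le C'z$. This proves the lemma.

\section{Proof of the existence of complex levels}

We use the two-constants theorem~\cite{Ra} in the following form. Let
$\mathcal D$ be a bounded domain, $I\subset\mathcal D$ a closed
segment, and $\mathcal Q\subset\mathcal D$ a compact set. Then there is
$\omega\in(0,1)$ such that
\begin{equation}
\sup_{\mathcal Q}|f|\le\bigl(\sup_I|f|\bigr)^\omega
\bigl(\sup_{\mathcal D}|f|\bigr)^{1-\omega}
\label{two}
\end{equation}
for every bounded holomorphic $f$ on $\mathcal D$. The same $\omega$
serves when all three sets are dilated by a common factor.

Suppose that only finitely many levels are nonreal. By Theorem~1, $Z$
then extends holomorphically to $\Re\beta>0$. Since $F\le1$ on the
positive axis, we have in $\Sigma$
$$
|Z(\beta)|\le Z(\Re\beta)+C\le Z_0(\Re\beta)+C .
$$
The product formula for $Z_0$ gives $|Z_0(\beta)|^{-1}\le Z_0(\Re\beta)$.
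Because $d\le4$, it also gives $\log Z_0(t)\le Ct^{-3}$ for $0<t<1$.
Thus $F$ extends holomorphically to $\Sigma$, and
\begin{equation}
|F(\beta)|\le\exp(C|\beta|^{-3}).
\label{growth}
\end{equation}
We shall derive a contradiction from \eqref{growth}.

\medskip
{\it The case $r\ge2$.} The sum $\varepsilon=\sum_{a:\,n\ne0}v_a$
satisfies $0<\varepsilon\le\exp(-c\beta^{-4})$ for small $\beta$. By
\eqref{heat} with $J=1$ and \eqref{tube},
$$
F-z=\tfrac12\sum_{a:\,n\ne0}v_az_a+O(\varepsilon^2).
$$
By Lemma~3, the sum on the right is at most $-c\beta z\varepsilon$, and
$\varepsilon=o(\beta z)$. Hence, for small $\beta>0$,
\begin{equation}
0<z(\beta)-F(\beta)\le\exp(-c\beta^{-4}).
\label{flat}
\end{equation}
By Lemma~2 and \eqref{growth}, the function $z-F$ is holomorphic in
$\Sigma$ and bounded by $\exp(C|\beta|^{-3})$. Applying \eqref{two} on
dilates of an annular sector, we obtain
$|z-F|\le\exp(-c|\beta|^{-4})$ for $|\arg\beta|\le\pi/4$ and small
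$|\beta|$. As a function of $w=\beta^{-2}$, it is thus bounded by
$\exp(-c|w|^2)$ in a right half-plane. A bounded holomorphic function
in a half-plane that is not identically zero has a convergent
logarithmic integral along any line parallel to the
boundary~\cite{Ko}. So $z-F=0$, which contradicts \eqref{flat}.

\medskip
{\it The case $r=1$.} Here the first correction to $z$ is of size
$\exp(-c\beta^{-2})$, which is compatible with \eqref{growth}. We must
use a term whose order increases with the temperature. It is isolated
by the next lemma, proved in Appendix~B. Let
$$
\mathcal D=\{\zeta\colon 1/2<|\zeta|<4,\ |\arg\zeta|<2\pi/3\}.
$$

{\bf Lemma~4:} {\it Fix $0<\epsilon\le1/16$. For large $S$, let
$J=\lfloor S^{1/2+2\epsilon}\rfloor$, and let $G$ be an integer between
$\frac12S^{1/2+\epsilon}$ and $S^{1/2+\epsilon}$. Suppose that
$f,A_0,\dots,A_J$ are holomorphic in $S\mathcal D$ and satisfy there
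$$
|f|\le\exp(CS^{3/2}),\qquad|A_g|\le\exp(C\log^3S),
$$
with $C$ independent of $S$. Suppose also that
$$
\Bigl|f(s)-\sum_{g=0}^JA_g(s)e^{-gs}\Bigr|\le e^{-JS}
\qquad(S\le s\le2S).
$$
Then $|A_G(S)|\le\exp(-cS^{7/16})$ for all sufficiently large $S$, with
$c>0$ independent of $S$.}

\medskip
Write $K(p^2)=K(0)e^{-bp^2}$ and introduce $s=4\pi^2b/\beta^2$. For
large $S$, the domain $S\mathcal D$ corresponds to a part of $\Sigma$
on which $|\beta|$ is comparable to $S^{-1/2}$. By \eqref{growth}, the
function $f(s)=F(\beta)$ satisfies the first bound of Lemma~4. We take
$\epsilon=1/(8q)$ and let $G$ be the largest perfect square not
exceeding $S^{1/2+\epsilon}$.

For $n\ne0$, we have $v_a=e^{-n^2s}\tilde v_a$, where
$$
\tilde v_{n,k}=\frac{K(0)\,\beta\,e^{-bk^2}}
{L^{d-1}\bigl(4\pi^2n^2+\beta^2(k^2+m^2)\bigr)} .
$$
These functions are holomorphic in $\Sigma$. Since
$|\arg\beta^2|<2\pi/3$,
\begin{equation}
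\sum_k|\tilde v_{n,k}|\le\frac{C|\beta|}{n^2}\quad(\beta\in\Sigma),\qquad
\tilde v_{n,0}\ge\frac{c\beta}{n^2}\quad(0<\beta<1).
\label{vt}
\end{equation}
We collect the terms of \eqref{heat} according to the power of
$e^{-s}$. Put $A_0=z$ and, for $g\ge1$,
\begin{equation}
A_g=\sum_{j=1}^g\frac1{2^jj!}\sum_{\ba}
\tilde v_{a_1}\cdots\tilde v_{a_j}\,z_\ba .
\label{Ag}
\end{equation}
The inner sum runs over $a_i=(n_i,k_i)$ with $n_i\ne0$ and
$n_1^2+\dots+n_j^2=g$.

For $1\le j\le J+1$, $s\in S\mathcal D$ and $S$ large, we have
\begin{equation}
\frac1{j!}\Bigl(\sum_{a:\,n\ne0}|\tilde v_a|\Bigr)^j(8j)^{2j}|\beta|^{2j/q}
\le\bigl(Cj|\beta|^{1+2/q}\bigr)^j\le2^{-j},
\label{small}
\end{equation}
because $J|\beta|^{1+2/q}=O(S^{-3/(4q)})$. Together with Lemma~2, this
gives the bound on $A_g$ required in Lemma~4. Next, let $s\in[S,2S]$.
Every term of \eqref{heat} not included in $\sum_{g\le J}A_ge^{-gs}$
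contains a factor $e^{-gs}$ with $g\ge J+1$. This applies also to the
integral remainder. By \eqref{tube} and \eqref{small}, these terms add
up to at most $Ce^{-(J+1)s}\le e^{-JS}$ in absolute value. Lemma~4 now
gives
\begin{equation}
|A_G(S)|\le\exp(-cS^{7/16}).
\label{upper}
\end{equation}

We finally estimate $A_G(S)$ from below. Since $G$ is a square,
\eqref{Ag} has a term with $j=1$. By \eqref{vt} and Lemma~3$(ii)$, this
term is at most $-c\beta^2z/G$. For the other terms we use
$$
\sum_{n_1^2+\dots+n_j^2=G}\ \prod_{i=1}^jn_i^{-2}
\le\frac{2j^2}{G}\Bigl(\sum_{n\ne0}n^{-2}\Bigr)^{j-1}\le\frac{C^j}G .
$$
This holds because the largest $n_i^2$ is at least $G/j$ and is
determined by the others. By \eqref{vt} and Lemma~3$(iii)$, the terms
with $j\ge2$ are bounded in absolute value by
$$
\frac{Cz}G\sum_{j=2}^G\bigl(Cj\beta^{1+1/q}\bigr)^j
\le\frac{C'z}G\,\beta^{2+2/q},
$$
where we used $G\beta^{1+1/q}\to0$. Thus the term with $j=1$ dominates,
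and Lemma~3$(i)$ yields
$$
|A_G(S)|\ge c\beta^2z/G\ge\exp(-C\log^3S).
$$
This contradicts \eqref{upper} for large $S$. Theorem~2 is proved.

\section{Form factors of exponential type}

The proof of Theorem~3 uses large fields. A kernel of compact support
annihilates certain oscillating functions of time. These give relations
between the fields on the two sides of a gap of any width.

Let $\rho$ be supported in the ball of radius $R$, and put
$\rho_1(t)=\int\rho(t,\bx)\,d\bx$. The Fourier transform $\hat\rho_1$
is even, entire of exponential type, and nonzero at the origin. If all
its zeros were imaginary, Hadamard's theorem would give
$\hat\rho_1(\omega)=\hat\rho_1(0)\prod_j(1+\omega^2/y_j^2)$ with real
$y_j$. This is impossible because $\hat\rho_1$ tends to zero on the
real axis. Hence there are $\kappa\ge0$ and a real $k\ne0$ such that
\begin{equation}
\rho_1*u=0,\qquad u(t)=e^{\kappa t}\sin kt .
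\label{mean}
\end{equation}
We exclude the countably many $\beta$ for which
$\hat\rho_1(2\pi n/\beta)=0$ for some integer $n$. Put $q'=q/(q-1)$,
and note that $1<q'<2$.

\medskip
{\bf Lemma~5:} {\it There is $c_*>0$ such that, for every bounded real
$\beta$-periodic measurable function $f(t)$,}
$$
\lim_{N\to\infty}N^{-q'}\log\int\exp\Bigl(N\int_{\Lambda_\beta}f\chi\Bigr)d\mu_\beta
=c_*\int_0^\beta|f|^{q'}dt .
$$

{\it Proof:} Let $\lambda$ be the leading coefficient of $V$, and put
$c_*=L^{d-1}\sup_x(x-\lambda x^q)$. For the upper bound, use
$V(x)\ge(\lambda-\epsilon)x^q-C_\epsilon$, maximize the exponent
pointwise in $\chi$, and let $\epsilon\to0$ after $N\to\infty$.

For the lower bound, let $\psi(t)$ be a real trigonometric polynomial.
By the choice of $\beta$, we have $\psi=\rho_1*\psi_0$ for another such
polynomial $\psi_0$. Shift $\phi$ by $N^{q'-1}\psi_0$ in the Gaussian
integral and apply Jensen's inequality. The logarithm is then at least
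$$
N^{q'}L^{d-1}\int_0^\beta(f\psi-\lambda\psi^q)\,dt-O(N)-O(N^{2(q'-1)}).
$$
The last term is the Cameron--Martin cost of the shift. Both errors are
$o(N^{q'})$. Trigonometric polynomials are dense in $L^q$, so taking
the supremum over $\psi$ proves the lemma.

\medskip
{\it Proof of Theorem~3:} Put $t_0=\beta/2-\ell-2R$. Let $f$ be the
$\beta$-periodic function that equals $u$ on $(t_0-\beta,t_0]$. By
\eqref{mean}, the smooth function $g=\rho_1*f$ is supported within
distance $R$ of $t_0$, modulo $\beta$. For large $\beta$, this support
lies in $\ell<t<\beta/2-\ell$. Moreover, $\phi(g)=\int f\chi$.

Assume \eqref{RP}. Since $\mu_\beta$ has a bounded density relative to
a Gaussian measure, $e^{N\phi(g)}$ is an $L^2(\mu_\beta)$ limit of its
Taylor polynomials. We may thus apply \eqref{RP} to this exponential
minus its mean. As $\mu_\beta$ is reflection invariant, we obtain
$$
\int e^{N\int(f+\theta f)\chi}\,d\mu_\beta\ge
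\Bigl(\int e^{N\int f\chi}\,d\mu_\beta\Bigr)^2 .
$$
By Lemma~5,
\begin{equation}
\int_{\oR/\beta\oZ}\bigl(|f(t)+f(-t)|^{q'}-|f(t)|^{q'}-|f(-t)|^{q'}\bigr)\,dt\ge0 .
\label{ineq}
\end{equation}
For $|t|<t_0$, we have $f(t)f(-t)=-\sin^2kt\le0$. The integrand is then
at most $-\min(|f(t)|,|f(-t)|)^{q'}$. The remaining arc has length
$2\ell+4R$ and is reflection invariant, and $|f|\le e^{-\kappa t_0}$ on
it. The left-hand side of \eqref{ineq} is therefore at most
$$
-\int_{-t_0}^{t_0}e^{-q'\kappa|t|}\,|\sin kt|^{q'}dt
+2^{q'}(2\ell+4R)\,e^{-q'\kappa t_0}.
$$
This is negative for large $\beta$, whether $\kappa>0$ or $\kappa=0$.
The contradiction proves Theorem~3.

\section{Concluding remarks}

Theorem~2 does not conflict with the cutting rules, which are
identities between Taylor coefficients in the coupling. The quadratic
potential $V=M^2\chi^2/2$ shows how the two facts can coexist. Its
propagator has poles at the solutions of $p^2+m^2+M^2K(p^2)=0$. As
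$M\to0$, one solution tends to $-m^2$ and the others leave every
bounded set, so no finite order of perturbation theory detects them. In
this example one can remove the extra poles by setting $M=0$. The
theorem shows that in an interacting model no choice of the lower-order
coefficients of $V$ makes all levels real.

Several questions remain. Our proof does not locate the first complex
level, and it gives no estimate uniform in the size of the box. The
models may still be consistent effective theories below some energy,
and we do not address prescriptions that discard the complex states.
For class $(b)$, Theorem~1 defines the levels, but we have proved only
the failure of positivity, not the existence of nonreal levels. Also,
condition \eqref{RP} allows arguments on the same side of the
reflection plane to be arbitrarily close. It is a Euclidean counterpart
of the positivity hypothesis of~\cite{S1}, and we do not claim that it
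follows from that hypothesis.

\section*{Appendix A: Proof of Lemma~1}

Substitute $t=\tau(1+\cos\vartheta)/2$. For fixed $n,t',\bx'$, the
function $\rho_\oT(n\tau+t-t',\bx-\bx')$ is smooth and periodic in
$(\vartheta,\bx)$, and it is even in $\vartheta$. Expand it in products
of $\cos l\vartheta$, $l\ge0$, with spatial sines and cosines. Call
these products $e_j$, in order of increasing total degree, and call the
coefficients $g_{(n,j)}(t',\bx')$. The degree of $e_j$ grows like
$j^{1/d}$.

In class $(b)$, the coefficients vanish for large $|n|$ and decrease
faster than any power of $j$, uniformly in $t',\bx'$. This gives the
required bound. In class $(a)$,
$$
\rho_\oT(t,\bx)=\frac1{2\pi L^{d-1}}\sum_{k\in\Gamma}
\int e^{i\omega t+ik\cdot\bx}\,e^{-h(\omega^2+k^2)/2}\,d\omega .
$$
For real $\omega$ and $y$, Young's inequality gives
$$
\Re h\bigl((\omega+iy)^2+k^2\bigr)\ge c(\omega^2+k^2)^r-C(1+y^{2r}).
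$$
Thus $\rho_\oT$ is entire. Shift the $\omega$ contour by $iy$, where
$y$ has the sign of $\Re t$ and $|y|$ is a small multiple of
$|\Re t|^{1/(2r-1)}$. For $\Im t$ and $\Im\bx$ in any bounded set, we
obtain
$$
|\rho_\oT(t,\bx)|\le C\exp(-c|\Re t|^\sigma),\qquad
\sigma=\frac{2r}{2r-1}>1 .
$$
Shifting the contours in $(\vartheta,\bx)$ now gives
$\sup|g_{(n,j)}|\le C\exp(-c|n|^\sigma-cj^{1/d})$. Since
$$
(|n|+1)\log(2+|n|+j)=o\bigl(|n|^\sigma+j^{1/d}\bigr)
\qquad(|n|+j\to\infty),
$$
the lemma follows.

\section*{Appendix B: Proof of Lemma~4}

Put $\sigma=S/G$, so that $\sigma\ge S^{7/16}$. As $S\to\infty$, we
have $G/S^{1/2}\to\infty$ and $J/G\to\infty$. Let
$$
\Delta(s)=f(s)-\sum_{g=0}^JA_g(s)e^{-gs}.
$$
In the part of $S\mathcal D$ with $\Re s>0$, this function is bounded
by $\exp(CS^{3/2})$. On $[S,2S]$ it is bounded by $e^{-JS}$. Hence
\eqref{two} gives
\begin{equation}
|\Delta(s)|\le e^{-cJS}\qquad
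\text{for}\quad\Re s=S/50,\quad 3S/4\le\Im s\le9S/4 .
\tag{B1}
\end{equation}

Fix $s_1=iY$ with $S\le Y\le2S$, and write $s-s_1=x+iy$. The rectangle
$|x|\le S/50$, $|y|\le S/4$ lies in $S\mathcal D$. For
$\lambda=G\pm1/2$, define
$$
k(s)=\frac{\exp\bigl(\lambda(s-s_1)+(s-s_1)^2/\sigma\bigr)}{s-s_1},\qquad
I[\varphi]=\frac1{2\pi i}\int\varphi(s)k(s)\,ds,
$$
where the integral runs upward along the right side of the rectangle.
All paths used below have length $O(S)$ and satisfy $|s-s_1|\ge1$. On
them,
$$
|k(s)|\le\exp\bigl(\lambda x+(x^2-y^2)/\sigma\bigr).
$$
Since $G/2\le\lambda\le2G$ and $1/\sigma=G/S$, this is at most $e^{GS}$
on the right side, $e^{-GS/50}$ on the horizontal sides, and
$e^{-GS/200}$ on the left side. By (B1) and the residue theorem,
\begin{equation}
I[\Delta]=O(e^{-cJS}),\qquad I[f]=f(s_1)+O(e^{-cGS}).
\tag{B2}
\end{equation}

In $I[A_ge^{-gs}]$, the integrand is bounded by
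$$
\exp\bigl(C\log^3S+(\lambda-g)x+(x^2-y^2)/\sigma\bigr).
$$
If $g>\lambda$, move the vertical path to $x=\sigma/4$. If $g<\lambda$,
move it to $x=-\sigma/4$; this crosses the pole and produces the
residue $A_g(s_1)e^{-gs_1}$. In both cases $|\lambda-g|\ge1/2$, so on
the new vertical path
$$
(\lambda-g)x+(x^2-y^2)/\sigma\le-\sigma/16 .
$$
On the connecting horizontal segments, the same expression is at most
$-GS/50$. Summing over $g\le J$ and using (B2), we obtain
$$
f(s_1)=\sum_{g<\lambda}A_g(s_1)e^{-gs_1}+O(e^{-\sigma/17}).
$$
Subtract the two formulas with $\lambda=G+1/2$ and $\lambda=G-1/2$.
Since $|e^{-Gs_1}|=1$, this gives $|A_G(iY)|\le Ce^{-\sigma/17}$,
uniformly for $S\le Y\le2S$. Finally, apply \eqref{two} to $A_G$ in
$S\mathcal D$, with $I=[iS,2iS]$ and $\mathcal Q=\{S\}$. We obtain
$|A_G(S)|\le e^{-c\sigma}$, which proves the lemma.

\end{document}
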